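\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.72]{geometry}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Fractional geometrical optics]{A short construction of geometrical optics solutions for the fractional Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covi, de Hoop and Salo constructed geometrical optics solutions of $((-\Delta)^s-\tau^{2s}r^{2s}+q)u=0$ and used them to recover $q$ with H\"older stability. We give short proofs of these results. Inserting a finite Neumann series into Balakrishnan's formula yields the whole high frequency expansion, so the singularity of $|\xi|^{2s}$ plays no role and no stationary phase is needed. The remainder is removed by a compactness argument.
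\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1$ and let $\Omega\subset\R^n$ be bounded and open. This article concerns solutions $u\in H^s(\R^n)$ of
\[
Lu=0\ \text{ in }\Omega,\qquad L=(-\Delta)^s-\tau^{2s}r(x)^{2s}+q(x),
\]
at a large frequency $\tau=1/h$. The potential $q$ is real and $r\in C^\infty(\R^n)$ is positive. We call $r$ \emph{nontrapping} if no geodesic of the metric $g=r^2dx^2$ stays in $\overline\Omega$ for all times.

For $s=1$, geometrical optics rests on the identity
\begin{equation}\label{classical}
e^{-i\phi/h}(-h^2\Delta)e^{i\phi/h}=|\nabla\phi|^2+W,\qquad W=-ih(2\nabla\phi\cdot\nabla+\Delta\phi)-h^2\Delta .
\end{equation}
We show that the same identity leads quickly to the three theorems of Covi, de Hoop and Salo \cite{CdHS} for $s<1$.

The first two theorems share the following hypotheses.

\medskip\noindent\textbf{(H)} The index $r$ is nontrapping and $q\in C^\infty(\R^n)$. The real function $\varphi\in C^\infty(\R^n)$ satisfies $|\nabla\varphi|=r$ in $\Omega$. The amplitude $a_0\in C_c^\infty(\R^n)$ is supported in $\{\nabla\varphi\ne0\}$, and in $\Omega$
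\begin{equation}\label{transport}
2\nabla\varphi\cdot\nabla a_0+b_sa_0=\begin{cases}0,&s\ne1/2,\\-2irqa_0,&s=1/2,\end{cases}
\qquad b_s=\Delta\varphi+(2s-2)\frac{\varphi''\nabla\varphi\cdot\nabla\varphi}{|\nabla\varphi|^2}.
\end{equation}

Put $\sigma=2s-\lfloor2s\rfloor$ and let $0=\alpha_0<\alpha_1<\cdots$ be the elements of $\N+\sigma\N$, where $0\in\N$.

\begin{The}[Case $1/2\le s<1$]\label{thm1}
Assume (H) and let $M\in\N$. There are $a_1,\dots,a_M\in C_c^\infty(\R^n)$, independent of $\tau$, such that for all large $\tau$ the equation $Lu=0$ in $\Omega$ has a solution
\[
u=e^{i\tau\varphi}\sum_{l=0}^M\tau^{-\alpha_l}a_l+R,\qquad \norm{R}_{H^s(\R^n)}=O(\tau^{s-\alpha_{M+1}}).
\]
\end{The}

Below $s=1/2$ the potential enters the phase.

\begin{The}[Case $0<s<1/2$]\label{thm2}
Assume (H) and let $M\in\N$. There are $a_1,\dots,a_M$ and real $\varphi_1,\dots,\varphi_M$ in $C_c^\infty(\R^n)$, independent of $\tau$, such that for all large $\tau$ the equation $Lu=0$ in $\Omega$ has a solution
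\[
u=e^{i\tau(\varphi+\tau^{-2s}\varphi_1+\dots+\tau^{-2Ms}\varphi_M)}\sum_{l=0}^M\tau^{-\alpha_l}a_l+R,\qquad \norm{R}_{H^s(\R^n)}=O(\tau^{1+s-\alpha_{M+1}}).
\]
\end{The}

Since $\alpha_l\to\infty$, the remainders are $O(\tau^{-N})$ for any given $N$ once $M$ is large. These are Theorems 1.1 and 1.2 of \cite{CdHS}. Our wording differs from the arXiv version of that paper in four points, and the Appendix shows that Theorem \ref{thm1} would be false if any one of them were undone.
\begin{itemize}
\item Nontrapping is missing from the statements in \cite{CdHS}. It is assumed in their proof, through Proposition 3.1 there.
\item The same holds for the condition $\nabla\varphi\ne0$ on $\supp a_0$, which is used in Step 1 of Proposition 2.2 there. It can always be arranged by cutting off $a_0$ outside $\overline\Omega$.
\item For $s=1/2$ the right side of \eqref{transport} is printed there as $q$. The proof there uses an equation homogeneous in $a_0$, as we do.
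\item Theorem 1.2 of \cite{CdHS} lets $M$ depend on $N$, but Theorem 1.1 there claims a remainder $O(\tau^{-C_sN})$ with $M=N$. In general more terms are needed.
\end{itemize}

The third theorem concerns the distance $\delta$ between the Cauchy data sets $C^\tau_{r,q_j}$ of two potentials. The definitions are recalled in Section \ref{sec:inverse}.

\begin{The}\label{thm3}
Let $n\ge2$ and $1/2\le s<1$. Suppose that $(\overline\Omega,g)$ is simple and $r=1$ outside $\Omega$. Fix an integer $k>n/2$ and $N,\tau_0>0$. There is $C>0$ such that
\[
\norm{q_1-q_2}_{L^2(\Omega)}\le C\Big[\sup_{\tau\ge\tau_0}\delta(C^\tau_{r,q_1},C^\tau_{r,q_2})\Big]^{1/64}
\]
for all real $q_1,q_2$ that agree outside $\Omega$ and satisfy $\norm{q_j}_{H^k(\R^n)}\le N$.
\end{The}

In \cite[Theorem 1.3]{CdHS} the exponent depends on $s$, and $k$ is unspecified in the statement but taken large in the proof. The range $k>n/2$ is exactly the one in which the a priori bound controls $q_j$ in $L^\infty$, the class in which the inverse problem is posed there. We make no claim for smaller $k$.

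\subsection{Motivation}
The length of the proofs in \cite{CdHS} comes mostly from the singularity of $|\xi|^{2s}$ at the origin and from the many powers of $\tau$ involved. The expansion is obtained there by splitting frequency space in three, applying stationary and nonstationary phase, and sorting the resulting multi-index sums. A separate appendix extracts the transport operator. Lemma \ref{expansion} replaces all of this, and the only operator estimate in it is $\norm{t(t-h^2\Delta)^{-1}}\le1$.

The correction to an exact solution uses, in \cite{CdHS}, frozen coefficients, partitions of unity, an escape function and G\aa rding's inequality. We pass to a defect measure instead, for which continuity of the symbol at $\xi=0$ is enough. Finally, our stability proof needs only the leading amplitude and treats $s=1/2$ and $s>1/2$ together.

\subsection{Connection to the literature}
The fractional Calder\'on problem goes back to \cite{GSU}, and logarithmic stability for it was shown in \cite{RS}. The theorems above, the form of the solutions and the plan of first approximating and then correcting are due to \cite{CdHS}. No result of that paper is used here. WKB solutions with linear phase for a fractional Schr\"odinger equation appear in \cite{BA}. The closest later work known to us is that of Qiu, Xu and Zhao \cite{QXZ}, who construct the leading term for $r=1$, $n=3$ and prove increasing stability in inverse scattering for all $s$. They also treat $\tau^{-2s}$ as an independent parameter in the eikonal equation and write the transport equation in divergence form.

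Our tools are classical. Formula \eqref{bal} for operators is Balakrishnan's \cite{Bal}, and expanding a power of an operator through its resolvent is Seeley's idea \cite{See}. Lemma \ref{ode} is an explicit case of \cite[Theorem 6.4.1]{DH}. Proving high frequency estimates by contradiction with defect measures is the method of Lebeau \cite{Leb} and Burq \cite{Bur}. The duality argument and the reduction to the ray transform follow \cite{MSS,CdHS}. Smoothing a coefficient at an $h$-dependent scale is familiar from magnetic inverse problems, see e.g.\ \cite{KU}.

\subsection{Organization of the article}
Section \ref{sec:approx} produces approximate solutions. Section \ref{sec:exact} corrects them and proves Theorems \ref{thm1} and \ref{thm2}. Section \ref{sec:inverse} proves Theorem \ref{thm3}. The Appendix contains only counterexamples and is not needed for the proofs.

\section{Approximate geometrical optics solutions}\label{sec:approx}

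From now on $0<h\le1$ and $P=h^{2s}L=(-h^2\Delta)^s-r^{2s}+h^{2s}q$.

\subsection{The conjugated fractional Laplacian}

\begin{Lem}\label{expansion}
Let $U$ be bounded and open, and let $\phi\in C^\infty(\R^n)$ be real with $\nabla\phi\ne0$ on $\overline U$. There are differential operators $T_j$, independent of $h$ and with smooth coefficients on $\overline U$, such that for $K\ge1$ and $a\in C_c^\infty(U)$
\[
\Big\|e^{-i\phi/h}(-h^2\Delta)^s(e^{i\phi/h}a)-\sum_{j<K}h^jT_ja\Big\|_{L^2(\R^n)}\le C_Kh^K\norm{a}_{H^{2K}}.
\]
The first two are
\begin{equation}\label{T1}
T_0=|\nabla\phi|^{2s},\qquad T_1=-i\big(Y\cdot\nabla+\tfrac12\dv Y\big),\qquad Y=2s|\nabla\phi|^{2s-2}\nabla\phi .
\end{equation}
The constant $C_K$ is uniform when $\phi$ is bounded in $C^\infty(\overline U)$ and $|\nabla\phi|$ is bounded below there. If $\phi$ depends smoothly on a parameter, so do the $T_j$.
\end{Lem}

\begin{proof}
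Let $Q=e^{-i\phi/h}(-h^2\Delta)e^{i\phi/h}$. This is a nonnegative self-adjoint operator on $L^2(\R^n)$, and we have to expand $Q^sa$. For $t>0$ let $G$ be multiplication by $(t+|\nabla\phi|^2)^{-1}$. By \eqref{classical} we have $(t+Q)Ga=a+WGa$, and iterating gives
\[
(t+Q)^{-1}a=\sum_{j<K}G(-WG)^ja+(t+Q)^{-1}(-WG)^Ka .
\]
By the spectral theorem we may put $z=Q$ in
\begin{equation}\label{bal}
z^s=c\int_0^\infty\Big(1-\frac t{t+z}\Big)t^{s-1}\,dt,\qquad z\ge0,\quad c=\frac{\sin\pi s}\pi .
\end{equation}
Using \eqref{bal} once more, with $z=|\nabla\phi|^2$, for the term $j=0$, we obtain
\[
Q^sa=|\nabla\phi|^{2s}a-c\sum_{j=1}^{K-1}\int_0^\infty G(-WG)^ja\;t^s\,dt-c\int_0^\infty t(t+Q)^{-1}(-WG)^Ka\;t^{s-1}\,dt .
\]
Since $\nabla\phi\neq0$, the function $G$ and all its $x$-derivatives are $O((1+t)^{-1})$ on $\overline U$. Hence $\norm{(WG)^Ka}_{L^2}\le Ch^K(1+t)^{-K}\norm a_{H^{2K}}$. As $\norm{t(t+Q)^{-1}}\le1$, the last integral is $O(h^K\norm a_{H^{2K}})$ in $L^2$.

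For $j\ge1$, the differential operator $G(-WG)^j$ has order at most $2j$ and is a polynomial in $h$ divisible by $h^j$. Its coefficients and their derivatives, including those in a parameter, are $O((1+t)^{-2})$, so they can be integrated against $t^s\,dt$. Collecting powers of $h$ defines the $T_j$ and proves everything except the formula for $T_1$. For that, note that the coefficient of $h$ in $GWG$ is
\[
-i\big(2G^2\nabla\phi\cdot\nabla+\dv(G^2\nabla\phi)\big),
\]
and that $c\int_0^\infty G^2t^s\,dt=s|\nabla\phi|^{2s-2}$ by differentiating \eqref{bal}.
\end{proof}

\subsection{The eikonal and transport equations}
Assume (H), and fix a bounded open set $U\supset\overline\Omega\cup\supp a_0$ with $\nabla\varphi\ne0$ on $\overline U$. In this subsection $Y$ and $T_1$ are those of $\phi=\varphi$. Since $\dv Y=2s|\nabla\varphi|^{2s-2}b_s$, equation \eqref{transport} says that
\[
S_0a_0=0\ \text{ in }\Omega,\qquad\text{where }S_0=T_1\text{ if }s\ne\tfrac12,\quad S_0=T_1+q\text{ if }s=\tfrac12 .
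\]

\begin{Lem}\label{ode}
For $b,f\in C^\infty(U)$ there is $v\in C_c^\infty(U)$ with $Y\cdot\nabla v+bv=f$ in $\Omega$. It is real if $b$ and $f$ are.
\end{Lem}

\begin{proof}
First let $b=0$. Take a real $\chi\in C_c^\infty(U)$ equal to $1$ on $\Omega$, and put $Z=\chi Y/(Y\cdot\nabla\varphi)$ and $\tilde f=\chi f/(Y\cdot\nabla\varphi)$. With $\Psi_t$ the flow of $Z$, define
\[
v(x)=\chi(x)\int_0^{\varphi(x)}\tilde f(\Psi_{-t}x)\,dt .
\]
For $x\in\Omega$ and small $t'$ we have $\varphi(\Psi_{t'}x)=\varphi(x)+t'$, so $v(\Psi_{t'}x)=\int_{-t'}^{\varphi(x)}\tilde f(\Psi_{-t}x)\,dt$. Differentiating at $t'=0$ gives $Z\cdot\nabla v=\tilde f$, as required. For general $b$, solve $Y\cdot\nabla v_1=b$ and $Y\cdot\nabla v_2=e^{v_1}f$, and take $v=e^{-v_1}v_2$.
\end{proof}

Let $u_M$ denote the explicit part $u-R$ of the solution in Theorem \ref{thm1} or \ref{thm2}.

\begin{Pro}\label{approx}
The functions $a_l$ and $\varphi_j$ can be chosen so that $\norm{Pu_M}_{L^2(\Omega)}=O(h^\nu)$, where $\nu=1+\alpha_{M+1}$ if $s\ge1/2$ and $\nu=\alpha_{M+1}$ if $s<1/2$.
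\end{Pro}

\begin{proof}
\textbf{Step 1.} \emph{(The phase)} Put $\eps=h^{2s}$ and $E=|\nabla\phi|^{2s}-r^{2s}+\eps q$. If $s\ge1/2$ we take $\phi=\varphi$, and then $E=h^{1+\sigma}q$ in $\Omega$.

If $s<1/2$ we take $\phi=\varphi+\eps\varphi_1+\dots+\eps^M\varphi_M$. For $1\le j\le M$, the Taylor coefficient of $\eps^j$ in $E$ is $Y\cdot\nabla\varphi_j$ plus a real smooth function determined by $q,\varphi,\varphi_1,\dots,\varphi_{j-1}$. By Lemma \ref{ode} we can make these coefficients vanish in $\Omega$, one after the other. Then $E=O(\eps^{M+1})=O(h^\nu)$ in $\Omega$, because $\eps=h^\sigma$ and $\alpha_{M+1}\le(M+1)\sigma$. For small $\eps$ we still have $\nabla\phi\ne0$ on $\overline U$.

\textbf{Step 2.} \emph{(The amplitude)} Apply Lemma \ref{expansion} to $\phi$ with $K\ge\nu+1$. If $s<1/2$, also expand the resulting operators in $\eps$ by Taylor's formula. In all cases we get, in $L^2(\Omega)$ and uniformly for $a$ in bounded subsets of $C_c^\infty(U)$,
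\[
e^{-i\phi/h}P(e^{i\phi/h}a)=h\sum_{m=0}^Mh^{\alpha_m}S_ma+O(h^\nu).
\]
Here the $S_m$ are differential operators independent of $h$, and $S_0$ is as above. Use Lemma \ref{ode} to solve successively
\[
S_0a_l=-\sum_{j<l,\ \alpha_m+\alpha_j=\alpha_l}S_ma_j\quad\text{in }\Omega,\qquad l=1,\dots,M,
\]
and take $a=\sum_{l\le M}h^{\alpha_l}a_l$. The set $\{\alpha_l\}$ is closed under addition, so all terms $h^{\alpha_m+\alpha_j}S_ma_j$ with $\alpha_m+\alpha_j<\alpha_{M+1}$ cancel.
\end{proof}

\section{From approximate to exact solutions}\label{sec:exact}

The equation involves $r$ and $q$ only in $\Omega$. We may therefore assume that $r=1$ outside a compact set and, under (H), that $q$ has compact support. Write $\norm v_{H^t_h}=\norm{\langle hD\rangle^tv}_{L^2(\R^n)}$.

\begin{Pro}\label{solve}
Let $r$ be nontrapping, let $0<\beta\le1$ satisfy $\beta+2s>1$, and let $q$ range over a bounded set of real functions in $C^{0,\beta}(\R^n)$. There are $C,h_0>0$ such that for $h<h_0$ and $f\in L^2(\Omega)$ the equation $Pv=f$ in $\Omega$ has a solution with $\norm v_{H^s_h}\le Ch^{-1}\norm f_{L^2(\Omega)}$.
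\end{Pro}

We use two textbook facts on the semiclassical Weyl quantization $a^w=a^w(x,hD)$ \cite[Chapter 4 and Theorem 5.2]{Zw}.
\begin{itemize}
\item If $a,b\in C^\infty(\R^{2n})$ are bounded with all their derivatives, then in the operator norm of $L^2$ one has $a^w=O(1)$, $a^wb^w=(ab)^w+O(h)$ and $[a^w,b^w]=-ih\{a,b\}^w+O(h^2)$.
\item If $h_j\to0$ and $(u_j)$ is bounded in $L^2$, there are a subsequence and a nonnegative Radon measure $\mu$ on $\R^{2n}$ such that $(a^wu_j,u_j)\to\int a\,d\mu$ for all $a\in C_c^\infty(\R^{2n})$.
\end{itemize}

\begin{proof}
It suffices to prove, for small $h$, that
\begin{equation}\label{apriori}
\norm u_{L^2}\le Ch^{-1}\norm{Pu}_{H^{-s}_h},\qquad u\in C_c^\infty(\Omega).
\end{equation}
Indeed, the functional $Pu\mapsto(u,f)$ then has norm at most $Ch^{-1}\norm f_{L^2}$ on a subspace of $H_h^{-s}$. By Hahn--Banach it is represented by some $v\in H^s_h$ with the same bound, and $Pv=f$ in $\Omega$ because $P$ is symmetric.

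If \eqref{apriori} fails, there are sequences $h\to0$, $q$ and $u\in C_c^\infty(\Omega)$ with $\norm u_{L^2}=1$ and $\norm{Pu}_{H_h^{-s}}=o(h)$. Let $\mu$ be an associated measure and let $p=|\xi|^{2s}-r(x)^{2s}$.

\textbf{Step 1.} \emph{($\mu$ is nonzero and lies over $\overline\Omega$)} For any $\chi\in C_c^\infty(\R^n)$ equal to $1$ on $\Omega$ we have $\chi u=u$. Hence $\supp\mu\subset\overline\Omega\times\R^n$. The identity $\norm{|hD|^su}_{L^2}^2=(Pu,u)+O(1)$ shows that $\norm u_{H^s_h}$ is bounded. So if $\zeta\in C_c^\infty(\R^n;[0,1])$ equals $1$ for $|\xi|\le\lambda$, then
\[
\int\chi(x)\zeta(\xi)\,d\mu=\lim\,(\zeta(hD)u,u)\ge1-C\lambda^{-2s},
\]
which is positive for large $\lambda$.

\textbf{Step 2.} \emph{($p=0$ on $\supp\mu$)} Given $a\in C_c^\infty(\R^{2n})$, choose $\zeta(\xi)\in C_c^\infty$ with $\zeta a=a$. Given $\eta>0$, choose $m(\xi)\in C_c^\infty$ uniformly within $\eta$ of $\zeta|\xi|^{2s}$. In operator norm,
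\[
a^w\zeta(hD)P=\big(a(m-r^{2s})\big)^w+O(\eta)+o(1).
\]
Since $\zeta(hD)Pu\to0$ in $L^2$, we get $\int ap\,d\mu=O(\eta)$, and hence $\int ap\,d\mu=0$.

\textbf{Step 3.} \emph{($\mu$ is invariant)} Now take $a$ and $\zeta$ as in Step 2, but real and supported in $\{\xi\ne0\}$, and put $A=\zeta(hD)a^w\zeta(hD)$. As $P$ and $A$ are symmetric,
\[
|([P,A]u,u)|\le2\norm{Pu}_{H^{-s}_h}\norm{Au}_{H^s_h}=o(h).
\]
The commutator $[P,A]$ is unchanged if $|\xi|^{2s}$ is replaced by a $C_c^\infty$ function equal to it on $\supp\zeta$. Thus, by the Leibniz rule,
\[
[P,A]=-ih\{p,a\}^w+O(h^2)+h^{2s}[q,A].
\]
Each of the three factors of $A$ has a kernel bounded by $Ch^{-n}\langle(x-y)/h\rangle^{-n-2}$, so Schur's test gives $[q,A]=O(h^\beta)$. Since $2s+\beta>1$, we conclude that $\int\{p,a\}\,d\mu=0$.

The Hamilton flow $\Phi_t$ of $p$ is smooth and complete on $\{|p|<\inf r^{2s}\}$, a neighbourhood of $\supp\mu$ on which $\xi\neq0$. Applying the last identity to $a\circ\Phi_t$, with $a$ supported in this set, shows that $\mu$ is invariant. Therefore $\supp\mu$ contains a complete orbit. The functions $p$ and $r^{-2}|\xi|^2-1$ define the same hypersurface, so this orbit projects to a reparametrized complete geodesic of $g$ lying in $\overline\Omega$. This contradicts nontrapping.
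\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Take $u_M$ from Proposition \ref{approx}, and solve $PR=-Pu_M$ in $\Omega$ by Proposition \ref{solve} with $\beta=1$. Then $L(u_M+R)=0$ in $\Omega$, and $\norm R_{H^s}\le h^{-s}\norm R_{H^s_h}=O(h^{\nu-1-s})$.
\end{proof}

\section{Application to the inverse problem}\label{sec:inverse}

We use the definitions of \cite{CdHS}. Let $X=H^s(\R^n)/\widetilde H^s(\Omega)$, where $\widetilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$. Let $\mathcal S_j\subset H^s(\R^n)$ be the space of solutions of $Lu=0$ in $\Omega$ with $q=q_j$. For $u\in\mathcal S_j$, define $\mathcal N_ju\in X^*$ by
\[
\langle\mathcal N_ju,[v]\rangle=\int_{\R^n}(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v\,dx+\int_\Omega(q_j-\tau^{2s}r^{2s})uv\,dx .
\]
Then $C^\tau_{r,q_j}=\{([u],\mathcal N_ju):u\in\mathcal S_j\}$ and
\[
\delta(C^\tau_{r,q_1},C^\tau_{r,q_2})=\max_{j\ne l}\ \sup_{u\in\mathcal S_j,\ \norm{[u]}_X=1}\ \inf_{v\in\mathcal S_l}\big(\norm{[u-v]}_X+\norm{\mathcal N_ju-\mathcal N_lv}_{X^*}\big).
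\]

Fix open sets $\Omega\Subset\Omega_0\Subset U\Subset\Omega'$ with $(\overline{\Omega'},g)$ simple \cite[Section 3.8]{PSU}. For $y\in\p\Omega'$ and an inward unit vector $\theta$ at $y$, let $If(y,\theta)$ be the integral of $f$ along the geodesic of $\overline{\Omega'}$ issued from $(y,\theta)$. Like \cite{CdHS}, we rely on the stability of the ray transform on simple manifolds (\cite{SU}, in the form of \cite[Lemma 2.4]{MSS}):
\begin{equation}\label{ray}
\norm f_{H^{-1}}\le C\norm{I^*If}_{L^2(\Omega')}\le C'\norm{If}_{L^2},\qquad f\in C_c^\infty(\Omega_0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $\delta$ for the supremum in the statement, and let $\tau\ge\tau_0$ be large. Constants below do not depend on $\tau$, $y$ or $q_j$.

\textbf{Step 1.} \emph{(An integral inequality)} For $u_1\in\mathcal S_1$ and $u_2,v\in\mathcal S_2$ we have $\bar u_2\in\mathcal S_2$, and symmetry of the forms gives
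\[
\int_\Omega(q_1-q_2)u_1\bar u_2\,dx=\langle\mathcal N_1u_1-\mathcal N_2v,[\bar u_2]\rangle+\langle\mathcal N_2\bar u_2,[v-u_1]\rangle .
\]
Suppose that $[u_1]\ne0$ and $\norm{u_j}_{H^s_h}\le C$. Then $\norm{[u_j]}_X\le C\tau^s$ and $\norm{\mathcal N_2\bar u_2}_{X^*}\le C\tau^{2s}$. Taking the infimum over $v$, we find
\begin{equation}\label{aless}
\Big|\int_\Omega(q_1-q_2)u_1\bar u_2\,dx\Big|\le C\delta\tau^{3s}\le C\delta\tau^3 .
\end{equation}

\textbf{Step 2.} \emph{(The solutions)} By Sobolev embedding the $q_j$ are bounded in $C^{0,1/4}\cap H^1$. So are their mollifications $\tilde q_j$ at scale $\ell=h^{1/5}$, and
\[
\norm{q_j-\tilde q_j}_{L^2}\le C\ell,\qquad\norm{\tilde q_j}_{C^m}\le C_m\ell^{-m}.
\]
For small $h$ the function $f=(\tilde q_1-\tilde q_2)/(2sr^{2s})$ belongs to $C_c^\infty(\Omega_0)$.

Let $(\rho,\theta)$ be polar normal coordinates centred at $y\in\p\Omega'$, and write $dx=J\,d\rho\,d\theta$. These coordinates are smooth near $\overline U$, uniformly in $y$. The phase $\phi=\rho$ satisfies $|\nabla\rho|=r$, and its vector field in \eqref{T1} is $Y=2sr^{2s}\p_\rho$. Hence $\omega=(2sr^{2s}J)^{-1/2}$ satisfies $\dv(\omega^2Y)=0$, that is, $T_1\omega=0$. With $\kappa=h^{2s-1}\le1$, put
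\[
\psi_j=\int_0^\rho\frac{\tilde q_j}{2sr^{2s}}\,d\rho',\qquad F(\theta)=\int fe^{-i\kappa(\psi_1-\psi_2)}\,d\rho=\frac{1-e^{-i\kappa If(y,\theta)}}{i\kappa}.
\]
The last equality holds because $f=\p_\rho(\psi_1-\psi_2)$. Take a real $\chi\in C_c^\infty(U)$ equal to $1$ on $\Omega_0$, and define the amplitudes
\[
A_1=\chi\omega e^{-i\kappa\psi_1},\qquad A_2=\chi\omega e^{-i\kappa\psi_2}F(\theta).
\]
They satisfy $(T_1+\kappa\tilde q_j)A_j=0$ in $\Omega$ and $\norm{A_j}_{C^m}\le C_m\ell^{-m}$. Lemma \ref{expansion} with $K=2$ gives
\[
\norm{P_j(e^{i\rho/h}A_j)}_{L^2(\Omega)}\le Ch\norm{q_j-\tilde q_j}_{L^2}+Ch^2\ell^{-4}\le Ch\ell,
\]
where $P_j$ is $P$ with $q=q_j$. Simple metrics are nontrapping, so Proposition \ref{solve} provides $u_j=e^{i\rho/h}A_j+R_j\in\mathcal S_j$ with $\norm{R_j}_{H^s_h}\le C\ell$. These solutions are bounded in $H^s_h$. Also $[u_1]\ne0$ for small $h$, since $|A_1|\ge c>0$ on $\Omega_0\setminus\overline\Omega$. Finally,
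\[
\int_\Omega(q_1-q_2)u_1\bar u_2\,dx=\int(\tilde q_1-\tilde q_2)A_1\bar A_2\,dx+O(\ell)=\int|F|^2\,d\theta+O(\ell).
\]
Together with \eqref{aless}, this yields
\begin{equation}\label{F}
\int|F|^2\,d\theta\le C\eta,\qquad\eta=\delta\tau^3+\tau^{-1/5}.
\end{equation}

\textbf{Step 3.} \emph{(Conclusion)} We have $|F|=2\kappa^{-1}|\sin(\kappa If/2)|\ge|If|/2$ wherever $|If|\le2$. The function $If(y,\cdot)$ is uniformly H\"older continuous on the connected hemisphere of inward directions, and it vanishes near the tangential ones. If $|If(y,\cdot)|$ took the value $1$, we would have $|F|\ge1/4$ on a set of measure bounded below, which \eqref{F} excludes for small $\eta$. So for small $\eta$ we have $|If|<1$ everywhere, and integrating \eqref{F} in $y$ gives $\norm{If}_{L^2}^2\le C\eta$. By \eqref{ray},
\[
\norm{q_1-q_2}_{L^2}\le C\norm f_{H^{-1}}^{1/2}\norm f_{H^1}^{1/2}+C\ell\le C\eta^{1/4}.
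\]
For small $\delta>0$ choose $\tau=\delta^{-5/16}$, so that $\eta=2\delta^{1/16}$. For $\delta=0$ let $\tau\to\infty$. For $\delta$ bounded below, the theorem follows from the a priori bound on $q_j$.
\end{proof}

\section{Appendix}

We justify the four remarks made after Theorem \ref{thm2}.

\subsection{Trapping}
Let $n=5$, $0<s<1$, $r=2/(1+|x|^2)$ and $\Omega=\{1/2<|x|<2\}$, and let $\varphi=2\arctan|x|$ near $\overline\Omega$. Stereographic projection from $(0,0,i)$ identifies $(\R^5,g)$ with the punctured unit sphere of $\mathbb C^3$. If $Z$ is a spherical harmonic of degree $m$, then $v=r^{5/2-s}Z\in H^2(\R^5)$ satisfies
\[
L_0v:=((-\Delta)^s-\tau^{2s}r^{2s})v=0,\qquad\tau^{2s}=\frac{\Gamma(m+5/2+s)}{\Gamma(m+5/2-s)}\sim m^{2s},
\]
by conformal covariance (see e.g.\ \cite[Section 2]{FKT}).

Choose unit vectors $z_1,z_2,\ldots\in\mathbb C^2\times\{0\}$ whose circles $\{e^{it}z_k\}$ have pairwise disjoint neighbourhoods $O_k\subset\Omega$. Let $x_k\in\R^5$ correspond to $z_k$. The harmonic $Z=\langle z,z_k\rangle^m$ and its derivatives are exponentially small in $m$ away from the $k$th circle. Let $w_k$ be the corresponding $v$ times a cutoff in $C_c^\infty(O_k)$ equal to $1$ near that circle. Fix $\zeta\ge0$ in $C_c^\infty(\R^5)$ with integral $1$, and put $\zeta_k=\zeta(\tau_k^2(x-x_k))$, where $\tau_k$ is the frequency belonging to $m=m_k$. For $m_k$ large enough, the cutoff equals $1$ on $\supp\zeta_k$, and
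\[
\tau_k\ge k,\qquad\norm{L_0w_k}_{L^2}\le\tau_k^{-2k-11},\qquad\norm{\tau_k^{-2k}\zeta_k}_{C^{k-1}}\le2^{-k}.
\]
Then $q=\sum_k\tau_k^{-2k}\zeta_k$ is smooth. Testing $Lu=0$ against $w_k$ at $\tau=\tau_k$ gives
\[
\tau_k^{10}\Big|\int uw_k\zeta_k\,dx\Big|\le\tau_k^{-1}\norm u_{L^2}.
\]
By Lemma \ref{ode}, applied to $\log a_0$, equation \eqref{transport} has a solution with no zeros on $\overline\Omega$. Suppose $u=u_M+R$ with this $a_0$. The product $u_Mw_k$ has modulus at least $c>0$ at $x_k$ and differs from its value there by $O(\tau_k^{-1})$ on $\supp\zeta_k$. The contribution of $R$ to the left side is $O(\tau_k^5\norm R_{L^2})$. Hence $\norm R_{L^2}\ge c'\tau_k^{-5}$ for large $k$, however many terms $u_M$ has.

\subsection{Critical points of the phase}
Let $s\ge1/2$. Suppose that $\varphi$ has a single critical point $y\notin\overline\Omega$, that it is nondegenerate, and that $a_0(y)\ne0$. For a nonzero $w\ge0$ in $C_c^\infty(\Omega)$ we have $(-\Delta)^sw(y)<0$, so stationary phase gives $|\int u_MLw\,dx|\ge c\tau^{-n/2}$. Since $\int(u_M+R)Lw\,dx=0$, it follows that $\norm R_{L^2}\ge c'\tau^{-n/2-2s}$ for every $M$.

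\subsection{The transport equation and the number of terms}
Let $s\ge1/2$. Suppose that $u=e^{i\varphi/h}a+R$ solves $Lu=0$ in $\Omega$, where $a=a_0+h^\alpha a_1$, $\alpha>0$ and $\norm R_{H^s}=O(1)$. Test the equation against $e^{i\varphi/h}w$ with $w\in C_c^\infty(\Omega)$, and use Lemma \ref{expansion} with $K=2$. Functions of this form are $O(h^s)$ in $H^{-s}$ and $T_1$ is symmetric, so
\[
(T_1+h^{\sigma}q)a=O(h^s)\quad\text{in }\mathcal D'(\Omega).
\]
For $s=1/2$ this forces $(T_1+q)a_0=0$, which is \eqref{transport}.

For $1/2<s<2/3$, take $\varphi=x_1$ and $r=q=a_0=1$ in $\Omega$. The relation becomes $h^\sigma+h^\alpha T_1a_1+h^{\alpha+\sigma}a_1=O(h^s)$, with $2\sigma<s$. The first term can cancel only if $\alpha=\sigma$ and $T_1a_1=-1$. The third term then forces $a_1=0$ in $\Omega$, a contradiction. Thus $M=N$ is impossible already for $N=1$, for any choice of exponents.

\end{document}
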